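\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\bm{H}}
\newcommand{\TT}{\bm{T}}
\newcommand{\SSS}{\bm{S}}
\newcommand{\om}{\omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Traveling waves and singular profiles of the gCLM model]{Traveling waves and singular profiles of the generalized Constantin--Lax--Majda model: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Tong and Wang proved that the generalized Constantin--Lax--Majda model has an even, monotone traveling wave for every $a\le1$, and they determined its regularity and tail behavior. We give a shorter, self-contained proof of the full theorem. With the speed fixed and the velocity as the unknown, the fixed-point map needs no normalizing functional and acts on a set of uniformly Lipschitz functions. Its convexity property comes from the fact that convolution in $\R^3$ preserves radial monotonicity. We also give a short proof of their theorem that, for $a=0$, degenerate data converge to Dirac masses in self-similar coordinates. This proof uses two conserved moments and removes one hypothesis on the data.
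\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the generalized Constantin--Lax--Majda (gCLM) equation
\begin{equation}\label{eq:gCLM}
\om_t+au\om_x=u_x\om,\qquad u_x=\HH(\om)=\frac1\pi\,\mathrm{P.V.}\int_\R\frac{\om(y,t)}{x-y}\dd y,
\end{equation}
on the real line. It is a scalar analogue of the 3D Euler vorticity equation, in which the parameter $a$ weighs transport against stretching. The case $a=0$ goes back to Constantin, Lax and Majda \cite{CLM}, the case $a=1$ to De Gregorio \cite{DG}, and the whole family to Okamoto, Sakajo and Wunsch \cite{OSW08}.

Self-similar blowups of \eqref{eq:gCLM} with one spatial scale were first constructed for special values of $a$ and by perturbation; see for example \cite{EJ,CHH}. Huang, Qin, Wang and Wei \cite{HQWW} then obtained profiles for all $a\le1$, by applying Schauder's theorem to functions that are convex in $x^2$. Data that vanish to higher order at the blowup point behave differently. For $a=0$, Huang, Qin and Wang \cite{HQW} showed that a second, smaller scale appears, on which the solution looks like a traveling wave.

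Huang, Tong and Wang \cite{HTW} found numerically that this two-scale picture persists for $a<0$, and they supported it with two theorems. One identifies the limit of the outer profile for $a=0$. The other, whose proof is the longest in that paper, constructs the candidate inner profiles, namely traveling waves, for all $a\le1$. (They also exhibit explicit singular profiles for $a<0$. These are checked by substitution, and we have nothing to add there.) For traveling waves on the circle, see \cite{OSW14}.

We know of no proofs of these two theorems besides the original ones. Our purpose is to simplify both, without weakening either statement and without using any lemma of \cite{HTW}.

\begin{enumerate}
\item \emph{Traveling waves} (Theorem \ref{thm:wave}). The construction in \cite[Section 7]{HTW} prescribes $\om(0)$ and $\om''(0)$. The speed is then a functional $r(\om)$ that appears in the denominator of the fixed-point map. One must bound it on both sides, prove that it is continuous, carry it through a weighted-norm estimate, and keep it away from zero by interpolating between two lower bounds for $\HH(\om)$. We prescribe $\om(0)=1$ and $r=1$ instead, and iterate on $u$. These steps then disappear. Continuity of the map is dominated convergence, and one elementary lower bound gives non-triviality, compact support for $a>0$, and decay for $a<0$. The sign computation behind the preservation of convexity is replaced by a convolution in $\R^3$.
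\item \emph{The outer profile for $a=0$} (Theorem \ref{thm:outer}). The proof in \cite[Section 3]{HTW} resolves the shape of the concentrating peak by a time-dependent change of variables. We observe that the normalization conditions define a probability density with a fixed moment, so the weights of the Dirac masses are known without looking at the peak. The hypothesis on $X\Omega_0'/\Omega_0$ made in \cite{HTW} becomes unnecessary.
\end{enumerate}

Several ingredients are borrowed. The reduction of the wave equation to $\om=\Phi(u)$, the comparison argument for the tail when $a<0$, and the use of a regularity bootstrap are from \cite{HTW}. The use of Schauder's theorem with convexity in $x^2$, and with a lower bound on a derivative to exclude constants, originates in \cite{HQWW}. Fixing the coefficient of a nonlocal equation and prescribing one value at the origin is the ``nonlocal shooting'' that Ahrend and Lenzmann \cite{AL} and Lanz and Lenzmann \cite{LL} use for exponential nonlinearities. The correspondence between odd functions on $\R$ and radial functions on $\R^3$ is classical. Our decomposition into balls in $\R^3$ is equivalent to the decomposition into parabolic caps used by Hou, Qin and Song \cite{HQS} for the periodic problem.

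Section \ref{sec:results} sets up the profile equations and states the theorems. Section \ref{sec:outer} treats the outer profile, and Section \ref{sec:wave} constructs the traveling waves. The last two sections are independent of each other.

\section{Profile equations and main results}\label{sec:results}

We use the following standard properties of the Hilbert transform. It is an isometry of every $H^k(\R)$, and it commutes with differentiation on $W^{1,p}(\R)$ for $1<p<\infty$. For $\om\in H^1(\R)$ it satisfies the Tricomi identity
\begin{equation}\label{eq:tricomi}
2\HH\big(\om\HH(\om)\big)=\HH(\om)^2-\om^2 .
\end{equation}
For even bounded functions the principal value is also taken symmetrically at infinity, so that $\HH(1)=0$.

\subsection{Singular self-similar profiles for $a=0$}
Let $\om$ solve \eqref{eq:gCLM} with $a=0$ and initial datum $\Omega_0\in H^1(\R)$. Given scaling factors $c_l(\tau)$ and $c_\om(\tau)$, put
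\begin{equation}\label{eq:change}
\Omega(X,\tau)=C_\om\,\om(X/C_l,t),\qquad
C_\om=\ee^{\int_0^\tau c_\om},\quad C_l=\ee^{\int_0^\tau c_l},\quad t=\int_0^\tau C_\om .
\end{equation}
This change of variables turns \eqref{eq:gCLM} into the equivalent dynamic rescaling equation
\begin{equation}\label{eq:rescaled}
\Omega_\tau+c_lX\Omega_X=\big(c_\om+\HH(\Omega)\big)\Omega .
\end{equation}
The next statement contains \cite[Theorem 2.4]{HTW} as the case $n=2$, and \cite[Corollary 2.5]{HTW} as the case $n=1$.

\begin{theorem}\label{thm:outer}
Let $\Omega_0\in H^1(\R)$ satisfy $\Omega_0'(0)=0$ and $\Omega_0<0$ on $(0,\infty)$. Assume either that $\Omega_0$ is smooth and odd, and put $n=2$, or that $\Omega_0$ vanishes on $(-\infty,0]$, and put $n=1$. Let $\Omega$ solve \eqref{eq:rescaled} with this datum, under the normalization
\begin{equation}\label{eq:normalization}
\HH(\Omega)(0,\tau)=2,\qquad \partial_X^n\HH(\Omega)(0,\tau)=2\,n!\qquad(\tau\ge0).
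\end{equation}
Then $c_l\equiv1/n$ and $c_\om\equiv-1$. As $\tau\to\infty$,
\[
\Omega(X,\tau)\to0,\qquad \HH(\Omega)(X,\tau)\to\frac{2}{1-X^n},
\]
locally uniformly on $\{X^n\ne1\}$, and for every $\varphi\in C_c(\R)$,
\[
\int_\R\Omega(X,\tau)\varphi(X)\dd X\to
\begin{cases}
-\pi\big(\varphi(1)-\varphi(-1)\big),& n=2,\\
-2\pi\varphi(1),& n=1.
\end{cases}
\]
\end{theorem}

In \cite{HTW} it is assumed in addition that $X\Omega_0'(X)/\Omega_0(X)$ stays bounded as $X\to0^+$. That condition forces $|\Omega_0(X)|\gtrsim X^C$ near $0^+$ for some $C$. It therefore excludes data that are flat at the origin, and in particular all smooth half-line data. Theorem \ref{thm:outer} covers them.

\subsection{Traveling wave solutions}
A pair $\om(x,t)=\bar\om(x-rt)$, $u(x,t)=\bar u(x-rt)$ with $\bar u(0)=0$ solves \eqref{eq:gCLM} exactly when
\begin{equation}\label{eq:wave}
(a\bar u-r)\bar\om'=\bar u'\bar\om,\qquad \bar u'=\HH(\bar\om),\qquad \bar u(0)=0.
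\end{equation}
Our main task is to prove the following result, which is \cite[Theorem 2.7]{HTW}.

\begin{theorem}\label{thm:wave}
For every $a\le1$, equation \eqref{eq:wave} has a solution in which $\bar\om\in C(\R)$ is even, non-negative and non-increasing on $[0,\infty)$, the function $\bar\om(\sqrt s)$ is convex for $s>0$, $\bar\om(0)>0$, $\bar\om''(0)<0$, and
\begin{equation}\label{eq:speed}
r=-\frac{2\bar\om(0)}{\pi\bar\om''(0)}\int_0^\infty\frac{\bar\om(0)-\bar\om(x)}{x^2}\dd x>0.
\end{equation}
It has the following further properties.
\begin{itemize}
\item If $0<a\le1$, there is $L_a>0$ such that $\bar\om$ is positive and smooth on $(-L_a,L_a)$, vanishes elsewhere, and belongs to $C^1([-L_a,L_a])$. The quotient $\bar\om(x)/(L_a-x)^{1/a}$ has a finite positive limit as $x\to L_a^-$. If $a<1$, then $\bar\om\in C^1(\R)$.
\item If $a=0$, then $\bar\om(x)=1/(1+x^2)$.
\item If $a<0$, then $\bar\om$ is positive and smooth on $\R$, and $\bar\om'\in H^k(\R)$ for all $k\ge0$. There are constants $c_a,C_a>0$ such that
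\[
c_a|x|^{-1/(1+|a|)}\le\bar\om(x)\le C_a|x|^{-1/(1+|a|)}\qquad(|x|\ge1).
\]
\end{itemize}
\end{theorem}

For $\alpha,\beta>0$, the rescaling
\begin{equation}\label{eq:scaling}
(\bar\om,\bar u,r)\mapsto\Big(\alpha\bar\om(\beta\,\cdot),\ \frac\alpha\beta\bar u(\beta\,\cdot),\ \frac\alpha\beta r\Big)
\end{equation}
preserves \eqref{eq:wave} and \eqref{eq:speed}. Our normalization $\bar\om(0)=r=1$ is thus equivalent to the normalization $\bar\om(0)=1$, $\bar\om''(0)=-2$ of \cite{HTW}.

\section{Convergence to singular profiles for $a=0$}\label{sec:outer}

\begin{proof}[Proof of Theorem \ref{thm:outer}]
\textbf{Step 1: The solution formula and the pointwise limit.}
As observed in \cite{CLM}, identity \eqref{eq:tricomi} shows that $w=\HH(\om)-\ii\om$ solves $w_t=w^2/2$. Hence
\[
w=\frac{w_0}{1-tw_0/2},\qquad w_0=\HH(\Omega_0)-\ii\Omega_0 .
\]
The function $w_0$ is real only at $x=0$ if $n=2$, and only on $(-\infty,0]$ if $n=1$. At such points the sign of $\Omega_0$ gives $w_0\le w_0(0)=2$. So the denominator does not vanish for $t<1$.

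Our assumptions give $w_0(x)=2+2x^n+o(x^n)$ as $x\to0$. Therefore $W=\HH(\Omega)-\ii\Omega$ satisfies
\[
W(X,\tau)=C_\om w(X/C_l,t)=\frac{2C_\om}{1-t}+\frac{2C_\om}{(1-t)^2C_l^n}X^n+o(X^n)\qquad(X\to0).
\]
Thus \eqref{eq:normalization} says that $C_\om=C_l^{-n}=1-t$. Since $\mathrm{d}t/\mathrm{d}\tau=C_\om$, we get $1-t=\ee^{-\tau}$, $c_\om=-1$ and $c_l=1/n$. With $\eps=\ee^{-\tau/n}$, the solution formula becomes
\begin{equation}\label{eq:W}
W(X,\tau)=\frac{w_0(\eps X)}{D_\tau(X)},\qquad
\Omega(X,\tau)=\frac{\Omega_0(\eps X)}{\eps^n|D_\tau(X)|^2},
\end{equation}
where
\[
D_\tau(X)=\frac{w_0(\eps X)}2-\frac{w_0(\eps X)-2}{2\eps^n}\longrightarrow 1-X^n
\]
locally uniformly on $\R$ as $\tau\to\infty$. Hence $W\to2/(1-X^n)$ locally uniformly off the set $Z=\{X^n=1\}$. Taking real and imaginary parts gives the first two limits.

\smallskip
\noindent\textbf{Step 2: Two conserved moments.}
Define $\rho_\tau(X)=-\Omega(X,\tau)/(2\pi X^{n+1})$, which is non-negative by \eqref{eq:W}. We claim that
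\begin{equation}\label{eq:moments}
\int_\R|X|^n\rho_\tau\dd X=1,\qquad\int_\R\rho_\tau\dd X=1.
\end{equation}
The first identity is $\HH(\Omega)(0,\tau)=2$. For the second, we use
\[
\frac{\HH(\Omega)(X,\tau)-\HH(\Omega)(0,\tau)}{X^n}=\frac1\pi\,\mathrm{P.V.}\int_\R\frac{\Omega(Y,\tau)}{Y^n(X-Y)}\dd Y,
\]
which follows from partial fractions and, when $n=2$, from the oddness of $\Omega$. Let $X\to0^-$. The left side tends to $2$ by \eqref{eq:normalization}, and the right side tends to $2\int\rho_\tau$. The latter limit holds by monotone convergence if $n=1$. If $n=2$, it holds because $\Omega/Y^2\in H^1(\R)$ has a continuous Hilbert transform.

\smallskip
\noindent\textbf{Step 3: The weak limit.}
By \eqref{eq:W}, $\rho_\tau(X)=\eps\rho_0(\eps X)/|D_\tau(X)|^2$. If $K\subset[-A,A]\setminus Z$ is compact, then $|D_\tau|$ is bounded below on $K$ for large $\tau$. Hence
\[
\int_K\rho_\tau\dd X\le C_K\int_{|x|\le\eps A}\rho_0\dd x\longrightarrow0 .
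\]
On the other hand, \eqref{eq:moments} gives $\int_{|X|>A}\rho_\tau\le A^{-n}$ for all $\tau$. So the probability densities $\rho_\tau$ concentrate on $Z$. For $n=1$ they converge weakly to $\delta_1$. For $n=2$ they are even, so they converge weakly to $(\delta_1+\delta_{-1})/2$. Testing against $-2\pi X^{n+1}\varphi(X)$ finishes the proof.
\end{proof}

\section{Existence of traveling wave solutions}\label{sec:wave}

Fix $a\le1$. We drop the bars and seek a solution of \eqref{eq:wave} with $\om(0)=r=1$. For $z\ge0$, put
\[
\Phi(z)=(1-az)_+^{1/a}\quad(a\ne0),\qquad \Phi(z)=\ee^{-z}\quad(a=0).
\]
Because $a\le1$, the function $\Phi:[0,\infty)\to[0,1]$ is convex, non-increasing and $1$-Lipschitz. Where it is positive, it is smooth and satisfies
\begin{equation}\label{eq:Phi}
\Phi'=-\Phi^{1-a}=-\frac{\Phi}{1-az}.
\end{equation}
So $\om=\Phi(u)$ satisfies $(au-1)\om'=u'\om$, and it remains to arrange that $u'=\HH(\om)$. For even bounded $\om$, the primitive of $\HH(\om)$ that vanishes at the origin is
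\begin{equation}\label{eq:T}
\TT(\om)(x)=\frac1\pi\int_0^\infty\om(y)\ln\Big|1-\frac{x^2}{y^2}\Big|\dd y ,
\end{equation}
and this integral converges absolutely. We therefore look for a non-zero fixed point of
\[
\SSS(u)=\TT\big(\Phi(u)\big).
\]

\subsection{Existence by a fixed-point method}

\subsubsection{Properties of $\TT$}

\begin{lemma}\label{lem:T}
Let $\om:\R\to[0,1]$ be even, Lipschitz and non-increasing on $[0,\infty)$, with $\om(\sqrt s)$ convex in $s$. Write $f=-\om'$ on $(0,\infty)$. Then $v=\TT(\om)$ belongs to $C^1(\R)$ and $v'=\HH(\om)$. Moreover, $v'(x)/x$ is non-increasing on $(0,\infty)$, and
\begin{equation}\label{eq:bounds}
\frac{2}{\pi x}\int_0^xyf(y)\dd y\le v'(x)\le\pi\qquad(x>0).
\end{equation}
\end{lemma}

\begin{proof}
We take $\om'$ to be the right derivative. The hypotheses say that $f\ge0$ is bounded, that $\int_0^\infty f\le1$, and that $f(y)/y$ is non-increasing. In particular, $yf(y)\le2\int_0^yf\le2$. Let
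\[
k(t)=\frac1\pi\ln\Big|\frac{1+t}{1-t}\Big|\ge0\quad(t>0),\qquad\text{so that}\qquad\int_0^\infty\frac{k(t)}{t}\dd t=\frac\pi2 .
\]
For $x,y>0$, the indicator of $(-y,y)$ is sent by $\HH$ to $k(y/x)$ and by $\TT$ to $\int_0^xk(y/\xi)\dd\xi$. Letting $y\to\infty$ shows that both operators annihilate constants. Since $\om=\om(\infty)+\int_0^\infty f(y)\mathbf 1_{(-y,y)}\dd y$, we obtain $v(x)=\int_0^x\HH(\om)$, with
\begin{equation}\label{eq:kernel}
\HH(\om)(x)=\int_0^\infty f(y)k(y/x)\dd y=\int_0^\infty xf(xt)k(t)\dd t .
\end{equation}
The last integrand is at most $2k(t)/t$. This gives the upper bound in \eqref{eq:bounds}. By dominated convergence, it also shows that $\HH(\om)$ is continuous on $(0,\infty)$ and tends to $0$ at the origin. Hence $v\in C^1(\R)$. The lower bound follows from $k(t)\ge2t/\pi$ for $0<t<1$.

For $X\in\R^3$ with $|X|=x$, the integral of $|X-Y|^{-2}$ over the sphere $|Y|=y$ equals $2\pi^2(y/x)k(y/x)$. So \eqref{eq:kernel} can be written as
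\[
\frac{v'(x)}x=\frac1{2\pi^2}\int_{\R^3}\frac{f(|Y|)}{|Y|}\,\frac{\mathrm{d}Y}{|X-Y|^2}.
\]
This is a convolution of two non-negative, radially non-increasing functions. Each of them is a superposition of indicators of centered balls. The volume of the intersection of two balls does not increase as their centers move apart, so the convolution is non-increasing in $x$.
\end{proof}

\subsubsection{The invariant set}
Choose $b\in(0,1)$ such that $\Phi'\le-1/2$ on $[0,b]$, and put $\eta=b^2/(200\pi^2)$. Let $\D$ be the set of even, locally Lipschitz functions $u$ with $u(0)=0$ such that
\begin{equation}\label{eq:D}
u(\sqrt s)\text{ is concave in }s,\qquad 0\le u'\le\pi\ \text{ on }(0,\infty),\qquad u'(x)\ge\eta x\ \text{ on }(0,10),
\end{equation}
the inequalities holding almost everywhere. The last condition excludes the trivial fixed point $u=0$.

\begin{lemma}\label{lem:invariant}
The map $\SSS$ sends $\D$ into itself.
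\end{lemma}

\begin{proof}
Let $u\in\D$, $\om=\Phi(u)$, $f=-\om'$ and $v=\SSS(u)$. A convex non-increasing function of a concave function is convex, so Lemma \ref{lem:T} applies to $\om$. It gives the first two conditions of \eqref{eq:D} for $v$. Since $v'(x)/x$ is non-increasing, the third reduces to $v'(10)/10\ge\eta$.

Let $\ell$ be the largest point of $[0,10]$ with $u(\ell)\le b$. On $(0,\ell)$ we have $f\ge u'/2$, so \eqref{eq:bounds} gives
\[
\frac{v'(10)}{10}\ge\frac1{100\pi}\int_0^\ell yu'(y)\dd y .
\]
If $\ell=10$, we use $u'(y)\ge\eta y$, and the right side is at least $10\eta/(3\pi)>\eta$. If $\ell<10$, then $u(\ell)=b$. We use $y\ge u(y)/\pi$, and the right side is at least $b^2/(200\pi^2)=\eta$.
\end{proof}

Recall the Schauder--Tychonoff theorem \cite{Ty}: a continuous self-map of a non-empty compact convex subset of a locally convex Hausdorff space has a fixed point.

\begin{theorem}\label{thm:fixed}
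The map $\SSS$ has a fixed point in $\D$.
\end{theorem}

\begin{proof}
Give $C(\R)$ the metrizable topology of locally uniform convergence. The set $\D$ is closed and convex, and it contains $\eta\min\{x^2,100\}/2$. Its members are $\pi$-Lipschitz and vanish at $0$, so it is compact by the Arzel\`a--Ascoli theorem. If $u_j\to u$ in $\D$, then $\SSS(u_j)\to\SSS(u)$ pointwise, by dominated convergence in \eqref{eq:T}. This convergence is locally uniform, because $\SSS(u_j)\in\D$ by Lemma \ref{lem:invariant}. So the Schauder--Tychonoff theorem applies.
\end{proof}

\subsection{Properties of the profile}
From now on $u\in\D$ is a fixed point of $\SSS$, $\om=\Phi(u)$ and $f=-\om'$. By Lemma \ref{lem:T}, $u\in C^1(\R)$ and $u'=\HH(\om)$.

\subsubsection{Asymptotic behavior}

\begin{lemma}\label{lem:tail}
\begin{enumerate}
\item If $0<a\le1$, then $\{\om>0\}=(-L,L)$ for some $L\in(0,\infty)$, and $\om(x)/(L-x)^{1/a}\to(au'(L))^{1/a}>0$ as $x\to L^-$.
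\item If $a=0$, then $\om(x)=1/(1+x^2/4)$.
\item If $a<0$ and $\mu=1/(1+|a|)$, then $cx^{-\mu}\le\om(x)\le Cx^{-\mu}$ for $x\ge1$, with constants $c,C>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last condition in \eqref{eq:D} gives $f>0$ near $0^+$. By \eqref{eq:bounds}, $u'>0$ on $(0,\infty)$ and $u'(x)\gtrsim1/x$ for $x\ge1$. So $u$ increases strictly to $+\infty$. If $a>0$, let $L>0$ be the point where $u(L)=1/a$. Then $\om(x)=\big(a(u(L)-u(x))\big)_+^{1/a}$, and (1) follows.

Now let $a\le0$, so that $\om>0$ everywhere. Since $f(y)\ge yf(x)/x$ for $y<x$, the lower bound in \eqref{eq:bounds} and identity \eqref{eq:Phi} give
\[
u'(x)\ge\frac{2x}{3\pi}f(x)=\frac{2x}{3\pi}\om(x)^{1-a}u'(x).
\]
Cancelling $u'(x)$, we find
\begin{equation}\label{eq:upper}
\om(x)^{1+|a|}\le\frac{3\pi}{2x}\qquad(x>0).
\end{equation}
For $a<0$ this is the upper bound in (3). Inserting it into \eqref{eq:T} yields
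\[
u(x)\lesssim x^{1-\mu}\int_0^\infty t^{-\mu}\big|\ln|1-t^{-2}|\big|\dd t\lesssim x^{1-\mu},
\]
because $0<\mu<1$. As $1-\mu=|a|\mu$, we get $\om=(1+|a|u)^{-1/|a|}\gtrsim x^{-\mu}$ for $x\ge1$.

For $a=0$, the bound \eqref{eq:upper} and $\om'\in L^1\cap L^\infty$ give $\om\in H^1(\R)$. Since $\om'=-\om\HH(\om)$, identity \eqref{eq:tricomi} shows that $w=\HH(\om)-\ii\om$ solves $w'=-w^2/2$ with $w(0)=-\ii$. Hence $w=1/(\ii+x/2)$, which is (2). This recovers the explicit wave of \cite{HQW}.
\end{proof}

\subsubsection{Regularity}
We have $\om'\in L^1\cap L^\infty$. By Lemma \ref{lem:tail}, $\om\in W^{1,p}(\R)$ for large finite $p$. Consequently
\begin{equation}\label{eq:second}
u''=\HH(\om'),\qquad\om'\in L^2(\R).
\end{equation}

\begin{lemma}\label{lem:regularity}
The profile $\om$ is smooth on $J=\{\om>0\}$. If $a<0$, then $\om'\in H^k(\R)$ for every $k\ge0$.
\end{lemma}

\begin{proof}
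Suppose that $\om'\in H^k_{\rm loc}(J)$, which is true for $k=0$. For $\chi\in C_c^\infty(J)$, the function $\HH(\chi\om')$ lies in $H^k(\R)$, and $\HH((1-\chi)\om')$ is smooth in the interior of $\{\chi=1\}$. By \eqref{eq:second}, $u\in H^{k+2}_{\rm loc}(J)$. Since $\Phi$ is smooth on $u(J)$, we get $\om'\in H^{k+1}_{\rm loc}(J)$. The first claim follows by induction.

Let $a<0$ and suppose that $\om'\in H^k(\R)$. Then $u''\in H^k(\R)$. By the Sobolev embedding and $|u'|\le\pi$, the derivatives $u',\dots,u^{(k+1)}$ are bounded. Now $\om^{(k+2)}$ is a linear combination of products
\[
\Phi^{(m)}(u)\,u^{(j_1)}\cdots u^{(j_m)},\qquad j_1\ge\dots\ge j_m\ge1,\quad j_1+\dots+j_m=k+2,
\]
and the formula for $\Phi$ gives $|\Phi^{(m)}|\le C_m|\Phi'|\le C_m$. If $j_1\ge2$, then $u^{(j_1)}\in L^2$ and the other factors are bounded. If $j_1=1$, the product is at most a constant times $|\Phi'(u)u'|=|\om'|\in L^2$. Hence $\om'\in H^{k+1}(\R)$, and induction completes the proof.
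\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:wave}]
Take $u$ from Theorem \ref{thm:fixed}, and put $\om=\Phi(u)$ and $r=1$. Then $\om$ is continuous, even, non-negative, non-increasing on $[0,\infty)$ and convex in $x^2$, with $\om(0)=1$. By \eqref{eq:Phi} and Lemma \ref{lem:T}, equation \eqref{eq:wave} holds wherever $\om>0$.

If $0<a\le1$, both sides of the first equation in \eqref{eq:wave} vanish for $|x|\ge L$. (When $a=1$, either one-sided derivative may be used at $\pm L$, since $au-1=0$ there.) As $u\in C^1(\R)$ and $1/a\ge1$, the function $\om=(1-au)_+^{1/a}$ belongs to $C^1([-L,L])$, and to $C^1(\R)$ if $a<1$. The remaining assertions on support, tails and smoothness, for all $a\le 1$, are Lemmas \ref{lem:tail} and \ref{lem:regularity}.

Finally, differentiate \eqref{eq:wave} at $x=0$, where $u=u'=\om'=0$. By \eqref{eq:second} and an integration by parts,
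\[
-r\om''(0)=\om(0)u''(0)=-\frac{2\om(0)}\pi\int_0^\infty\frac{\om'(y)}y\dd y=\frac{2\om(0)}\pi\int_0^\infty\frac{\om(0)-\om(y)}{y^2}\dd y>0 .
\]
This gives $\om''(0)<0$ and \eqref{eq:speed}. For $a=0$, the rescaling \eqref{eq:scaling} with $\alpha=1$ and $\beta=2$ turns the profile into $1/(1+x^2)$, with speed $1/2$.
\end{proof}

\end{document}
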